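# Optimal Truth-Table Dimension Extractors

Claude

*Autonomous unpublished manuscript*

**Abstract**

A *dimension extractor* computes, from a partially random infinite sequence, a sequence of higher effective dimension. Suppose the input has constructive dimension $d$ and constructive strong dimension $D$. Reductions that may diverge on other inputs are known to reach dimension $d/D-\epsilon$. We determine exactly what total (truth-table) reductions can guarantee, namely
$$\max\left\{d,\ \frac{d}{d+4(1-d/D)}\right\}.$$
One reduction attains this value on all such inputs, and on one such input no truth-table reduction exceeds it. We also show that if $d=D>0$, then dimension exactly 1 can be extracted in polynomial time, and likewise for computable and space-bounded dimension. The same formula gives the largest Hausdorff dimension that a single continuous map can guarantee for the images of sets with prescribed Hausdorff and packing dimensions.

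## 1 Introduction

The constructive dimension [15] and strong dimension [1] of a binary sequence are the lower and upper limiting densities of algorithmic information in its prefixes. Reimann and Terwijn asked whether randomness can be extracted from every sequence of positive dimension. Miller and Nies [20] asked whether one can at least reach dimension 1, or come close to it, or make any gain at all. Nies and Reimann [22] gave a negative answer for weak truth-table reductions, and Miller [19] gave one for Turing reductions.

Extraction is nevertheless possible when the information density does not oscillate too much. Let the input have dimension $d$ and strong dimension $D$. Doty [6] extracted dimension $d/D-\epsilon$ for several resource-bounded dimensions. Bienvenu, Doty, and Stephan [2] obtained the same bound for constructive dimension. In particular, a *regular* sequence, one with $d=D$, computes sequences of dimension $1-\epsilon$ if $d>0$.

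These extractors compress their input, so they need the resources that define the dimension. For constructive dimension they search for short programs, and they diverge on inputs that have none. The known total extractors solve other problems. That of Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang [7] raises only the strong dimension, and that of Zimand [23] needs two independent inputs.

Our first main result determines how much constructive dimension a total procedure can extract from one sequence. The answer is
$$\tau(d,D)=\max\left\{d,\ \frac{d}{d+4(1-d/D)}\right\}.$$
A gain can therefore be guaranteed exactly when $D<4d/(3+d)$. Moreover, $\tau(d,D)<d/D$ whenever $d<D<1$. For example, there is a sequence of dimension $1/2$ and strong dimension $4/7$ from which weak truth-table reductions extract dimension $7/8-\epsilon$, while no truth-table reduction exceeds $1/2$.

Our second main result is that every regular sequence of positive dimension is *polynomial-time* equivalent to a sequence of dimension *exactly* 1. The reduction depends only on a lower bound for the dimension of the input. The same reduction works for constructive, computable, and space-bounded dimension. For regular sequences and these dimensions, this removes both the loss $\epsilon$ and the cost of compression from [2, 6].

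Our extractors use regularity in a different way from those of [2, 6]. If $d$ is close to $D$, then every sufficiently long segment of the input contains information that the preceding bits do not. The input thus resembles a Chor–Goldreich source [3]. Doron, Moshkovitz, Oh, and Zuckerman [5] and Goodman, Li, and Zuckerman [8] showed that such sources can be deterministically condensed. Lemma 3.3 below is a variant of the probabilistic existence results in [8], and Section 5 uses an explicit condenser from that paper. The impossibility proof develops the idea, familiar from [22], of spending some of the input's randomness to control the output. Its new step turns an arbitrary reduction into a strategy for a variant of the online bidding problem (see [4]), whose optimal ratio is the constant 4 in the formula.

Section 2 collects notation and the results we use. Section 3 constructs the truth-table extractor, and Section 4 proves that it is optimal. Section 5 constructs the polynomial-time extractor. Section 6 states the resulting characterizations for sequences and for sets.

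## 2 Preliminaries

See [11] for background on Kolmogorov complexity.

### 2.1 Notation

Logarithms are binary. We write $\mathbf C$ for the set of infinite binary sequences, $\lambda$ for the empty string, $S\upharpoonright n$ for the first $n$ bits of $S$, and $\oplus$ for bitwise exclusive or. The *density* of $T\subseteq\{0,1\}^n$ is $|T|/2^n$. Unless another measure is named, measure on $\mathbf C$ is uniform.

Given levels $0=n_0<\dots<n_s$, a *tree with exponents* $b_0,\dots,b_{s-1}\in\mathbb N$ has root $\lambda$, and each of its nodes of length $n_l$, for $l<s$, has exactly $2^{b_l}$ children. The children are extensions of length $n_{l+1}$.

For $\mathcal A\subseteq\{0,1\}^{n_s}$, put $\mathcal A_s=\mathcal A$. For $l<s$, let $\mathcal A_l$ consist of the strings of length $n_l$ with at least $2^{b_l}$ extensions in $\mathcal A_{l+1}$. According to whether $\lambda\in\mathcal A_0$, we obtain the following alternative.

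**Observation 2.1.** *Either $\mathcal A$ contains all leaves of a tree with exponents $b_0,\dots,b_{s-1}$, or for each $y\in\mathcal A$ there is an $l$ such that $y\upharpoonright n_{l+1}$ is one of fewer than $2^{b_l}$ extensions of $y\upharpoonright n_l$ in $\mathcal A_{l+1}$.*

If $\mathcal A$ is computably enumerable (c.e.), then so is each $\mathcal A_l$, uniformly.

### 2.2 Kolmogorov Complexity and Coding

$\mathrm K$ denotes prefix-free complexity. For strings of length at most $n$, the *chain rule* states that $\mathrm K(a,b)=\mathrm K(a)+\mathrm K(b\mid a)+O(\log n)$. A member of a finite c.e. set can be described by an index for the set and its position in the enumeration. We also need Muchnik's theorem on conditional descriptions.

**Theorem 2.2** ([21]). *For all strings $a,b$ of length at most $n$, there is a string $q$ such that*
$$|q|\le \mathrm K(a\mid b)+O(\log n),\qquad \mathrm K(q\mid a)=O(\log n),\qquad \mathrm K(a\mid q,b)=O(\log n).$$

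These facts relativize, with constants independent of the oracle.

### 2.3 Reductions

A *truth-table reduction* is a total computable map $F:\mathbf C\to\mathbf C$. We write $P\le_{\rm tt}S$ if $P=F(S)$ for some such $F$. Following [6], a reduction runs in *polynomial time* if it produces $n$ output bits in time polynomial in $n$. We write $\equiv^{\rm p}_{\rm T}$ for equivalence under these reductions.

By compactness, the first $m$ output bits of a continuous map $F:\mathbf C\to\mathbf C$ are given by a finite table. An *oracle for $F$* supplies these tables.

### 2.4 Effective Dimension

The constructive dimension and strong dimension of $S$ satisfy [1, 18]
$$\dim(S)=\liminf_{n\to\infty}\frac{\mathrm K(S\upharpoonright n)}n,\qquad \mathrm{Dim}(S)=\limsup_{n\to\infty}\frac{\mathrm K(S\upharpoonright n)}n.$$
A superscript $A$ indicates relativization to an oracle $A$.

In Section 5, $\Delta$ denotes one of $\mathrm{constr}$, $\mathrm{comp}$, or $\mathrm p_i\mathrm{space}$ with $i\ge1$ [14]. The space bounds belonging to $\mathrm{comp}$ are the computable functions. Those belonging to $\mathrm p_1\mathrm{space}$ are the polynomials, those belonging to $\mathrm p_2\mathrm{space}$ are the quasipolynomials, and so on. For these classes, $\dim_\Delta$ and $\mathrm{Dim}_\Delta$ are obtained by replacing $\mathrm K$ above with space-bounded complexity $\mathrm{KS}^p$ and taking the infimum over the bounds $p$ [10]. A sequence is *$\Delta$-regular* if the two values agree.

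A *martingale* is a function $\varphi:\{0,1\}^*\to[0,\infty)$ with $2\varphi(w)=\varphi(w0)+\varphi(w1)$. A *$\Delta$-martingale* is lower semicomputable if $\Delta=\mathrm{constr}$, and otherwise is rational-valued and computable within a bound of $\Delta$. By the gale characterization of dimension and the exact computation lemma [14, 15], $\dim_\Delta(P)=1$ if every $\Delta$-martingale satisfies $\varphi(P\upharpoonright n)\le2^{o(n)}$.

Classical Hausdorff and packing dimension are given by the point-to-set principles.

**Theorem 2.3** ([12, 13]). *For every nonempty $E\subseteq\mathbf C$,*
$$\dim_{\rm H}(E)=\min_A\sup_{S\in E}\dim^A(S),\qquad \dim_{\rm P}(E)=\min_A\sup_{S\in E}\mathrm{Dim}^A(S).$$

## 3 Truth-Table Dimension Extractors

We state the extraction theorem with an oracle and an error term, both of which are used in Section 6. The parameter $\theta$ measures the distance from regularity.

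**Theorem 3.1.** *Let $d\in(0,1]$ and $\theta\in[0,1/4]$ be rational. There is a truth-table reduction $F$, reading $O(n)$ input bits to produce $n$ output bits, with the following property. For all $A,S\in\mathbf C$ and $0<\epsilon<d/8$, if*
$$\dim^A(S)>d-2\epsilon\quad\text{and}\quad \dim^A(S)>(1-\theta-\epsilon)\,\mathrm{Dim}^A(S),$$
*then*
$$\dim^A(F(S))\ge\frac{d-2\epsilon}{d+4\theta+2\epsilon}.$$

Given $d\le D$, put $\theta=1-d/D$. If $4\theta\ge1-d$, then $\tau(d,D)=d$, which the identity map attains. Otherwise we apply the theorem and let $\epsilon\to0$.

**Corollary 3.2.** *For all rationals $0<d\le D\le1$, there is a truth-table reduction $F$ such that $\dim(F(S))\ge\tau(d,D)$ whenever $\dim(S)\ge d$ and $\mathrm{Dim}(S)\le D$.*

*Proof idea:* Each time the length $u$ of the input doubles, the extractor outputs a hash of the entire prefix. To control a random-like hash, the input must give up essentially all information in a final segment of that prefix. The hypotheses limit such a segment to about $\theta u$ bits, so only about $\theta u$ bits of each hash are wasted.

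The following lemma supplies the hash.

**Lemma 3.3.** *For each $u\ge8$, one can compute a function $f_u:\{0,1\}^u\to\{0,1\}^u$ with the following property. Let $0\le i,\ell\le u$, and let $T\subseteq\{0,1\}^i$ be nonempty with density at most $2^{-\ell-3}$. Call $s$ a* hit *if $f_u(s)\upharpoonright i\in T$. Call a hit* crowded *if at least $u$ hits share its first $u-\ell$ bits. Then there are fewer than $u|T|$ crowded hits.*

*Proof.* Choose $f_u$ uniformly at random. Fix $i$, $\ell$, and $e\ge u$. We bound the probability that some admissible $T$ with $u|T|\le e$ has exactly $e$ crowded hits.

Put $a=\lfloor e/u\rfloor$. The set $T$ is given by a list of $a$ strings, with repetitions allowed, so there are at most $2^e$ choices for it. The crowded hits have at most $a$ distinct prefixes of length $u-\ell$, and there are at most $2^e$ choices for these. Given the prefixes, the number of choices for the crowded hits is at most
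$$\binom{a2^\ell}{e}\le(3\cdot2^\ell/u)^e\le2^{\ell e}.$$
For each choice, all $e$ strings are hits with probability at most $2^{-(\ell+3)e}$.

The probability in question is therefore at most $2^{-e}$. Summing over $i,\ell,e$ gives at most $(u+1)^22^{1-u}<1$. A suitable function exists, and exhaustive search finds one. □

*Proof of Theorem 3.1.* Define $F(S)=z_3z_4\cdots$, where, for $u=2^j$,
$$z_j=f_u(S\upharpoonright u)\upharpoonright\lfloor(d/2+\theta)u\rfloor.$$
This map is total and has linear use. Let $A,S,\epsilon$ satisfy the hypotheses. All complexities in this proof are relative to $A$.

Fix a large $j$. Write $s=S\upharpoonright u$, $w=z_3\cdots z_{j-1}$, and $\ell=\lceil(\theta+\epsilon)u\rceil\le u/2$. Since $w$ is computable from $s\upharpoonright u/2$, the second hypothesis gives
$$\mathrm K(s\mid s\upharpoonright(u-\ell),w)\ge \mathrm K(s)-\mathrm K(s\upharpoonright(u-\ell))-O(j)=\Omega(u).\tag{3.1}$$

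Let $i\le|z_j|$ and $k=\mathrm K(z_j\upharpoonright i\mid w)$. Suppose $k\le i-\ell-3$, and apply Lemma 3.3 to
$$T=\{v\in\{0,1\}^i\mid \mathrm K(v\mid w)\le k\}.$$
The hits and the crowded hits can be enumerated from $w$ and $O(j)$ further bits. The string $s$ is a hit. It must be crowded, since otherwise the left side of (3.1) would be $O(j)$. There are fewer than $u2^k$ crowded hits, so $\mathrm K(s\mid w)\le k+O(j)$.

Thus, in all cases, $k\ge\min\{i-\ell,\mathrm K(s\mid w)\}-O(j)$. The chain rule and the first hypothesis yield
$$\mathrm K\big(w\,(z_j\upharpoonright i)\big)\ge\min\{\mathrm K(w)+i-\ell,\ (d-2\epsilon)u\}-O(j).\tag{3.2}$$
Since $|z_j|-\ell=(d-2\epsilon)u/2+O(1)$, induction on $j$ gives
$$\mathrm K(z_3\cdots z_j)\ge(d-2\epsilon)2^j-O(j^2).$$
Substitute this bound for $\mathrm K(w)$ in (3.2). The left side of (3.2) is also at least $\mathrm K(w)-O(j)$, so it is at least
$$(d-2\epsilon)u/2+\max\{0,i-\ell\}-o(u).$$
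The length of this prefix is at most $(d+2\theta)u/2+i$. Up to $o(1)$, the quotient of these two quantities is smallest at $i=\ell$, where it equals $(d-2\epsilon)/(d+4\theta+2\epsilon)$. □

## 4 No Truth-Table Reduction Extracts More

The main result of this section is that Corollary 3.2 cannot be improved, even if the reduction is chosen after the input.

**Theorem 4.1.** *For all rationals $0<d<D\le1$, there is a sequence $S$ with $\dim(S)=d$ and $\mathrm{Dim}(S)=D$ such that every $P\le_{\rm tt}S$ satisfies $\dim(P)\le\tau(d,D)$.*

Throughout this section, $\theta=1-d/D$ and
$$\tau=\tau(d,D)=\frac d{d+\min\{4\theta,1-d\}}.$$

*Proof idea:* Run the reduction on a random input, and choose an input position $u$. Restrict the inputs so that a longer and longer output prefix is determined by the first $u$ input bits. This uses up randomness beyond $u$. When some window of the input has no more to spare, move $u$ to the end of that window.

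The complexity of the output prefix then has two upper bounds. One is $du$, and the other is the length of the prefix minus the randomness spent. Moving from $u$ to $u'$ requires spending at least $\theta u'$ or at least $(1-d)(u'-u)$. A bidding argument shows that one of the two bounds must eventually be small.

We first run this process on an idealized complexity profile, and then transfer the result to finite trees.

### 4.1 Profiles and Staircases

A *profile* is a function $H:[0,\infty)^2\to\mathbb R$ that is nondecreasing and 1-Lipschitz in each variable and satisfies $H(n,0)=n$. Intuitively, $H(n,m)$ is the joint complexity of $n$ input bits and $m$ output bits.

Fix a profile $H$ and $\eta>0$. Call $(u,m)$ *safe* if, for all $n'\ge(1+\eta)u$ and $n\in[u,n']$,
$$H(n',m)-H(u,m)\ge d(n'-u),\tag{4.1}$$
$$H(n',m)-H(n,m)\ge dn'-Dn.\tag{4.2}$$
A *staircase* is a list of safe pairs $(u_0,m_0),\dots,(u_k,m_k)$ with $u_0>0$, $u_{i+1}\ge(1+\eta)u_i$, and $m_{i+1}\ge m_i$. Put $u_{-1}=m_{-1}=0$, and define
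$$V_i=\sum_{j=0}^i\big(H(u_j,m_j)-H(u_j,m_{j-1})\big).$$

**Lemma 4.2.** *For every $\tau'\in(\tau,1)$, there is a staircase with $m_k\ge1$ and*
$$\min\{du_k,\ m_k-V_k\}\le\tau'm_k.\tag{4.3}$$

*Proof.* Put $\kappa=d(1-\tau')/\tau'$, so that $0<\kappa<\min\{4\theta,1-d\}$. Let $u_0=1/\min\{\theta,(1-d)\eta\}$. The pair $(u_0,0)$ is safe because $H(n,0)=n$.

Suppose $(u_i,m_{i-1})$ is safe. If $(u_i,m)$ is safe for arbitrarily large $m$, then a sufficiently large such $m_i$ completes the staircase. Otherwise let $m_i$ be the largest $m$ for which $(u_i,m)$ is safe. It exists because safety is a closed condition.

We have $H(n',m)-H(n,m)\ge n'-n-m$. Since $d<D\le1$, both (4.1) and (4.2) therefore hold for all $m\le m_i+1$ once $n'$ is large enough. By compactness and the maximality of $m_i$, some instance of (4.1) or (4.2) is an equality at $m=m_i$. Let $u_{i+1}$ be its value of $n'$.

The pair $(u_{i+1},m_i)$ is safe. Condition (4.2) is inherited. Condition (4.1) follows by subtracting the equality from the same inequality with a larger $n'$. The construction can thus continue.

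Define $L_0=0$ and
$$L_{i+1}-L_i=(u_{i+1}-u_i)-\big(H(u_{i+1},m_i)-H(u_i,m_i)\big).$$
If the equality was an instance of (4.1), then
$$L_{i+1}-L_i=(1-d)(u_{i+1}-u_i).\tag{4.4}$$
If it was an instance of (4.2), then $Dn\le du_{i+1}$, since $H$ is nondecreasing. The Lipschitz bound on $[u_i,n]$ gives
$$L_{i+1}-L_i\ge(1-d)u_{i+1}-(1-D)n\ge\theta u_{i+1}.\tag{4.5}$$
Telescoping along the staircase gives
$$u_{i+1}\le H(u_{i+1},m_i)=V_i+u_{i+1}-L_{i+1}.$$
Hence $m_i\ge V_i\ge L_{i+1}\ge L_1\ge1$.

Suppose that the construction never ends and that (4.3) fails at every step. Then
$$L_{i+1}\le V_i<(1-\tau')m_i<\kappa u_i$$
for all $i$. For $i\ge1$, put $w_i=L_i/u_i\in(0,\kappa)$ and $r=u_{i+1}/u_i$. In case (4.4),
$$w_{i+1}=w_i+(1-d-w_i)(1-1/r)\ge w_i+(1-d-\kappa)\frac\eta{1+\eta}.$$
In case (4.5), we have $w_i+\theta r<\kappa$, so
$$w_{i+1}\ge\frac{w_i}r+\theta\ge\frac{\theta\kappa}{\kappa-w_i}\ge\frac{4\theta}\kappa\,w_i.$$
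The last step uses $w_i(\kappa-w_i)\le\kappa^2/4$. Every step therefore adds a fixed positive amount to $w_i$ or multiplies it by a fixed factor greater than 1. This contradicts $w_i<\kappa$. □

Given a staircase, put $u_{k+1}=\infty$. Define $g$ by $g(0)=0$ and
$$g(n)-g(u_i)=H(n,m_i)-H(u_i,m_i)\qquad(u_i\le n\le u_{i+1},\ -1\le i\le k).$$
Then $H(n,m_k)=g(n)+V_k$ for all $n\ge u_k$. The function $g$ represents the randomness left in the input. The next lemma discards enough of it to meet both dimension bounds.

**Lemma 4.3.** *There is a function $h$ such that $h$ and $g-h$ are nondecreasing, $h(u_k)=du_k$, and $dn/(1+\eta)\le h(n)\le Dn$ for all $n$.*

*Proof.* On $[0,u_0]$, let $h(n)=dn$. For $i\ge0$ and $u_i\le n\le u_{i+1}$, let
$$h(n)=\max\Big\{du_i,\ \sup_{n'}\big(dn'-g(n')+g(n)\big)\Big\},$$
where $n'$ ranges over the reals with $\max\{n,(1+\eta)u_i\}\le n'\le u_{i+1}$.

By (4.1), $h(u_i)=du_i$. If $i<k$, the formula gives $du_{i+1}$ at the right endpoint, so the pieces agree. The upper bound on $h$ follows from (4.2). For the lower bound, use $n'=n$ if $n\ge(1+\eta)u_i$, and use the term $du_i$ otherwise.

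As $n$ increases, $g(n)$ does not decrease and the range of $n'$ shrinks, so $h-g$ is nonincreasing. Finally, let $n_1<n_2$ lie in one piece, and let $n'$ be admissible for $n_1$. If $n'\ge n_2$, then $n'$ is admissible for $n_2$ and gives at least as large a value there. Otherwise its value is at most $dn'\le dn_2\le h(n_2)$. Hence $h$ is nondecreasing. □

### 4.2 Traps

Let $F:\mathbf C\to\mathbf C$ be continuous. An *$(M,\epsilon,\tau')$-trap* for $F$ consists of an integer $m\ge M$ and a finite tree, with levels $n_l$ and exponents $b_l$, satisfying the following conditions.

1. Consecutive levels satisfy $n_{l+1}-n_l\le\epsilon(M+n_l)$.
2. At every level, $(d-\epsilon)n_l-\epsilon M\le b_0+\dots+b_{l-1}\le Dn_l+\epsilon M$.
3. As $X$ ranges over all extensions of the leaves, $F(X)\upharpoonright m$ takes at most $2^{\tau'm}$ values.

**Lemma 4.4.** *For all $\epsilon>0$ and $\tau'>\tau$, there is an $M_0$ such that, for all $M\ge M_0$, every continuous $F$ has an $(M,\epsilon,\tau')$-trap.*

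*Proof.* Otherwise there is a sequence of counterexamples $(M,F)$ with $M\to\infty$. For each of them, measure complexity relative to an oracle for $F$.

*The limiting profile.* Choose $X\in\mathbf C$, with image $P=F(X)$, such that $\mathrm K(X\upharpoonright n)\ge n-2$ for all $n$, and such that, for all $n,m\ge1$,
$$\Pr_Y\big[F((X\upharpoonright n)Y)\upharpoonright m=P\upharpoonright m\big]\ge\frac{2^{-m}}{4n^2m^2}.\tag{4.6}$$
The first requirement fails on a set of measure at most $1/4$. The second fails on a set of measure at most $\sum_{n,m\ge1}1/(4n^2m^2)<3/4$. Hence such an $X$ exists.

For real $n,m\ge0$, write $x_n=X\upharpoonright\lfloor nM\rfloor$ and $p_m=P\upharpoonright\lfloor mM\rfloor$. Pass to a subsequence on which $\mathrm K(x_n,p_m)/M$ converges for all rational $n,m$. On bounded sets, these functions are nondecreasing and 1-Lipschitz up to an error $O(\log M/M)$. They therefore converge everywhere to a profile $H$.

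Choose $\eta>0$ with $d/(1+\eta)\ge d-\epsilon$. Apply Lemma 4.2 with some $\tau''\in(\tau,\min\{\tau',1\})$, and let $g,h$ be the associated functions. These objects remain fixed as $M\to\infty$.

*Restricting the output.* For $0\le i\le k$, apply Theorem 2.2 to $p_{m_i}$ with condition $(x_{u_i},p_{m_{i-1}})$, obtaining $q_i$. Let $q=(q_0,\dots,q_k)$ and $p=p_{m_k}$. By the chain rule,
$$\mathrm K(q)\le V_kM+o(M).\tag{4.7}$$
By induction on $i$, $\mathrm K(p_{m_i}\mid x_{u_i},q)=O(\log M)$. Splitting $[n,n']$ at the points $u_i$ therefore gives, for fixed $n\le n'$,
$$\mathrm K(x_{n'}\mid x_n,q)\le(g(n')-g(n))M+o(M).\tag{4.8}$$
For $N\ge\max\{n',u_k\}$, we have, up to $o(M)$,
$$
\begin{aligned}
(V_k+g(N))M&=\mathrm K(x_N,p)\\
&\le \mathrm K(q)+\mathrm K(x_n\mid q)+\mathrm K(x_{n'}\mid x_n,q)+\mathrm K(x_N\mid x_{n'},q).
\end{aligned}
$$
The upper bounds (4.7) and (4.8) for these four terms add up to the left side. Thus *(4.7) and (4.8) are equalities*. Since $\mathrm K(q\mid p)=O(\log M)$, the chain rule now gives
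$$\mathrm K(p\mid q)\le(m_k-V_k)M+o(M).\tag{4.9}$$

*The lower part of the tree.* Put $m=\lfloor m_kM\rfloor\ge M$. Fix a constant
$$N\ge\max\left\{u_k,\ \frac{3m_k}{(1-d)\epsilon}\right\},$$
and a partition $0=t_0<\dots<t_s=N$ of mesh at most $\epsilon/2$ that contains $u_k$. Define
$$n_l=\lfloor t_lM\rfloor,\qquad b_l=\max\left\{0,\left\lfloor\Big(h(t_{l+1})-h(t_l)-\frac\epsilon{2s}\Big)M\right\rfloor\right\}.$$
By Lemma 4.3, conditions 1 and 2 hold through level $s$ for large $M$.

Let $\pi$ be a program of length $O(\log M)$ that computes $p$ from $(x_{u_k},q)$. Let $\mathcal A$ consist of the $y\in\{0,1\}^{n_s}$ such that:

- on input $(y\upharpoonright\lfloor u_kM\rfloor,q)$, the program $\pi$ outputs a string $p(y)$ of length $m$;
- $\mathrm K(p(y)\mid q)\le \mathrm K(p\mid q)$;
- the set $W_y=\{Z\mid F(Z)\upharpoonright m=p(y)\}$ has relative measure at least $2^{-2m}$ among the extensions of $y$.

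For large $M$, (4.6) gives $x_N\in\mathcal A$. The set $\mathcal A$ can be enumerated from the oracle, $q$, and $O(\log M)$ further bits.

The second alternative of Observation 2.1, applied to $x_N$, would give an $l$ with $b_l>0$ and
$$\mathrm K(x_{t_{l+1}}\mid x_{t_l},q)\le b_l+O(\log M).$$
This contradicts equality in (4.8), because $g-h$ is nondecreasing. Hence $\mathcal A$ contains the leaves of a tree with exponents $b_l$.

The value $p(y)$ depends only on the ancestor of $y$ of length $\lfloor u_kM\rfloor$. There are at most $2^{h(u_k)M}=2^{du_kM}$ such ancestors. By (4.9), there are also at most $2^{(m_k-V_k)M+o(M)}$ values $p(y)$. By (4.3), the number of values is at most
$$2^{\tau''m_kM+o(M)}\le2^{\tau'm}.$$

*The upper part of the tree.* It remains to extend each leaf $y$ into $W_y$. For $l\ge s$, put
$$n_{l+1}=n_l+\lfloor\epsilon n_l\rfloor,\qquad b_l=\lfloor d(n_{l+1}-n_l)\rfloor.$$
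These choices preserve conditions 1 and 2. We maintain that $W_y$ has relative measure at least $\rho_l=2^{-2m-(l-s)}$ above each descendant of $y$ at level $l$.

Above such a node, at least a $\rho_l/2$ fraction of the extensions of length $n_{l+1}$ give $W_y$ relative measure at least $\rho_l/2$. We can select $2^{b_l}$ of them provided that
$$(1-d)\lfloor\epsilon n_l\rfloor\ge2m+l-s+1.$$
For large $M$, this holds at $l=s$ by the choice of $N$, and it persists because $n_l$ grows geometrically.

Stop when $n_l$ input bits determine $m$ output bits. Positive relative measure then means that every extension lies in $W_y$, so condition 3 holds. We have constructed a trap, a contradiction. □

*Proof of Theorem 4.1.* A *plain stretch of rate $r$* extends a tree one bit at a time. Its $i$th bit is free if $\lfloor ri\rfloor>\lfloor r(i-1)\rfloor$, and is 0 otherwise. Let $\Phi_1,\Phi_2,\dots$ effectively list the oracle machines, each infinitely often.

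We build a tree in stages, starting from $\lambda$. At stage $k$, extend each current leaf $\sigma$ as follows.

1. Append a plain stretch of rate $D$, up to length $N'=k|\sigma|+2^k$.
2. If $\Phi_k$ is not total, put $N=kN'$. Otherwise search for an $N\ge kN'$ and, for every $\rho\in\{0,1\}^N$, a $(kN,1/k^2,\tau+1/k)$-trap for the map $Y\mapsto\Phi_k(\rho Y)$.
3. Append a plain stretch of rate $d$, up to length $N$.
4. If $\Phi_k$ is total, append to each new leaf $\rho$ the tree of its trap.

For a total machine, being a trap is decidable, so a dovetailed search in step 2 ends by Lemma 4.4. The first $k$ stages are computable from $k$ bits specifying which of $\Phi_1,\dots,\Phi_k$ are total.

For a node $\sigma$, let $\beta(\sigma)$ be the sum of the exponents on the path to it. Listing the choices on this path and the totality bits gives
$$\mathrm K(\sigma)\le\beta(\sigma)+O(\log|\sigma|).$$
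Let $\nu$ be the measure on paths obtained by choosing children uniformly. It gives $\sigma$ mass $2^{-\beta(\sigma)}$. By Kraft's inequality, $\nu$-almost every path satisfies $\mathrm K(\sigma)\ge\beta(\sigma)-O(1)$ at all its nodes. Let $S$ be such a path.

The ratio $\beta(\sigma)/|\sigma|$ is $D+O(1/k)$ after step 1 and $d+O(1/k)$ after step 3. Within a plain stretch it lies between its initial value and the rate, up to $O(1/|\sigma|)$. Within a trap, condition 2 keeps it between $d-O(1/k)$ and $D+O(1/k)$. By condition 1, the lengths of consecutive nodes have ratio $1+O(1/k)$. Therefore $\dim(S)=d$ and $\mathrm{Dim}(S)=D$.

Now suppose $\Phi_k$ is total, and let $m\ge kN$ belong to the trap that $S$ enters at stage $k$. We can describe $\Phi_k(S)\upharpoonright m$ by giving $S\upharpoonright N$, the totality bits, and an index in the list of condition 3. Thus
$$\mathrm K(\Phi_k(S)\upharpoonright m)\le(\tau+2/k)m+O(\log m).$$
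Every truth-table reduction appears infinitely often, so its output on $S$ has dimension at most $\tau$. □

## 5 Polynomial-Time Dimension Extractors

The extractor of Section 3 uses exhaustive search. For regular sequences, we now attain the optimal dimension in polynomial time.

**Theorem 5.1.** *For every $\delta>0$, there is a polynomial-time reduction $F$ with the following properties.*

1. *$F(S)\equiv^{\rm p}_{\rm T}S$ for all $S\in\mathbf C$.*
2. *For each $\Delta\in\{\mathrm{constr},\mathrm{comp},\mathrm p_1\mathrm{space},\mathrm p_2\mathrm{space},\dots\}$ and each $\Delta$-regular $S$ with $\dim_\Delta(S)>\delta$, we have $\dim_\Delta(F(S))=1$.*

*Proof idea:* Cutting an input segment into constantly many pieces and condensing them gives dimension $1-\epsilon$. We cannot simply let the number of pieces grow, because the information density may converge arbitrarily slowly. Instead we condense at many scales at once, and use the result at each scale as a seed at the next larger scale. A bad seed costs at most its length, and a good seed passes its small deficiency upward. The output is thus about as good as the smallest scale at which regularity has taken effect, although the reduction does not know that scale.

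We use two constructions. A *$(t,n,k)$-CG source* consists of $t$ random blocks of $n$ bits, each with min-entropy at least $k$ under every fixing of the earlier blocks.

**Theorem 5.2** ([8, Corollary 1]). *For each $\delta>0$, there is a constant $C$ such that, for all $t$ and $n$, a polynomial-time map $\mathrm{Cond}:\{0,1\}^{tn}\to\{0,1\}^r$, with $r\ge0.99\,\delta tn$, sends every $(t,n,\delta n)$-CG source to within statistical distance $2^{-n}$ of a distribution of min-entropy at least $r-Cn$.*

**Theorem 5.3** ([9]). *There is a constant $c_0$ such that, whenever $2m\le L$ and $r\ge c_0(\log L+e)$, there is a polynomial-time map $\mathrm{Ext}:\{0,1\}^L\times\{0,1\}^r\to\{0,1\}^m$ with the following property. On a source of min-entropy at least $2m$ and an independent uniform seed, its output is within statistical distance $2^{-e}$ of uniform.*

The principle that an extractor passes on the deficiency of a correlated seed is also used in [8].

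*Proof of Theorem 5.1.* We may assume that $1/\delta$ and $c_0$ are powers of 2. Put $B=8c_0$, and fix a power of two $t\ge8BC/\delta$.

For each sufficiently large $j$, put $u=2^j$, $R=\lfloor\log j\rfloor$, and
$$L_i=\frac u{8B^{i-1}},\qquad m_i=\frac{\delta L_i}4,\qquad e_i=\frac{m_{i+1}}{2c_0}.$$
Starting at position $u/2$ of $S$, read consecutive segments $x_1,y_1,\dots,x_R,y_R$ with $|x_i|=|y_i|=L_i$. They end before position $u$. Let $a_i$ be the starting position of $x_i$.

Put $s_{R+1}=0^{m_{R+1}}$ and, for $i=R,\dots,1$,
$$s_i=\mathrm{Ext}(x_i,s_{i+1})\oplus\big(\mathrm{Cond}(y_i)\upharpoonright m_i\big).$$
Here $\mathrm{Ext}$ has output length $m_i$ and error $2^{-e_i}$, and $\mathrm{Cond}$ treats $y_i$ as $t$ blocks. The $j$th output block is $s_1$ followed by $S\upharpoonright\lfloor\sqrt u\rfloor$. This defines a polynomial-time reduction, and the appended prefixes give part 1.

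Fix $\Delta$ and $S$ as in part 2, and let $d=\dim_\Delta(S)$. A *test* is a family of sets $T(\sigma,v)$ of strings whose membership relation is c.e. if $\Delta=\mathrm{constr}$, and is decidable within a space bound of $\Delta$ otherwise. Such relations are closed under polynomial-time substitutions and under quantifiers "for at least $N$ strings of length $n$," where $n=O(|\sigma|)$.

Let the string $z$ and the numbers $a,g$ depend on $j$. Say that $z$ *has gap at most $g$ after $a$* if the following holds for every test $T$ and every constant $c$. For all large $j$ and all $|v|\le cj$, if $z\in T(S\upharpoonright a,v)$, then that set has density greater than $2^{-g}$ in $\{0,1\}^{|z|}$. The string $v$ carries numerical parameters, and we suppress it below.

**Claim 1.** *Fix $\eta>0$. If $u/2\le a<b\le u$ and $b-a\ge\eta u$, then the segment of $S$ in positions $[a,b)$ has gap at most $(1-\delta)(b-a)$ after $a$.*

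Otherwise, for infinitely many $j$, we can describe $S\upharpoonright b$ by a description of $S\upharpoonright a$ and $\delta(b-a)+O(j)$ further bits. For any $\epsilon>0$, regularity provides descriptions of the prefixes $S\upharpoonright a$ of length at most $(d+\epsilon)a$. In the resource-bounded cases these all run within one space bound. The total length is at most
$$db-(d-\delta)\eta u+\epsilon u+O(j).$$
For small $\epsilon$, this contradicts $\dim_\Delta(S)=d$.

**Claim 2.** *For each fixed $i$, the string $s_i$ has gap at most $2m_{i+1}$ after $a_i$.*

Suppose that, for infinitely many $j$, a test set $T$ of density at most $2^{-2m_{i+1}}$ contains $s_i$. The set
$$T'=\{z\oplus\mathrm{Ext}(x_i,s)\mid z\in T,\ s\in\{0,1\}^{m_{i+1}}\}$$
has density at most $2^{-m_{i+1}}\le2^{-CL_i/t-2}$. Let
$$\mathcal A=\{y\mid\mathrm{Cond}(y)\upharpoonright m_i\in T'\},$$
so that $y_i\in\mathcal A$.

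By Theorem 5.2, every $(t,L_i/t,\delta L_i/t)$-CG source gives $\mathcal A$ probability at most $1/4+2^{-L_i/t}<1$. The uniform distribution on the leaves of a tree with $t$ equally spaced levels and exponents $\delta L_i/t$ is such a source. Hence $\mathcal A$ does not contain the leaves of such a tree.

By Observation 2.1, some block of $y_i$ lies in a set of fewer than $2^{\delta L_i/t}$ strings, given by a test on the preceding input. This happens infinitely often for the same block, contradicting Claim 1.

**Claim 3.** *For each fixed $i$, if $s_{i+1}$ has gap at most $g$ after $a_{i+1}$, and $g+1\le e_i$, then $s_i$ has gap at most $g+1$ after $a_i$.*

Let $T$ be a test set of density at most $2^{-g-1}$. Call $x$ *bad* if, for some $z\in\{0,1\}^{m_i}$, more than a $2^{-g}$ fraction of the seeds $s$ satisfy $\mathrm{Ext}(x,s)\oplus z\in T$.

For each $z$, fewer than $2^{2m_i}$ strings $x$ have this property, since otherwise the uniform distribution on them would violate Theorem 5.3. So the bad strings form a test set of size at most $2^{3m_i}\le2^{\delta L_i}$. By Claim 1, $x_i$ is not bad for large $j$.

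Consequently, the seeds $s$ with $\mathrm{Ext}(x_i,s)\oplus(\mathrm{Cond}(y_i)\upharpoonright m_i)\in T$ have density at most $2^{-g}$. They are given by a test on $S\upharpoonright a_{i+1}$, so for large $j$ they do not include $s_{i+1}$. Hence $s_i\notin T$, proving the claim.

Now fix $i_0$. By Claim 2, $s_{i_0}$ has gap at most $2m_{i_0+1}=m_{i_0}/(4c_0)$. For $i<i_0$, we have $e_i\ge m_{i_0}/(2c_0)$. Repeated use of Claim 3 shows that $s_1$ has gap at most $2m_{i_0+1}+i_0$ after $u/2$. Since $i_0$ is arbitrary, $s_1$ has gap at most $\lceil\epsilon u\rceil$ after $u/2$ for every $\epsilon>0$.

Finally, let $\varphi$ be a $\Delta$-martingale. Let $w$ be the output preceding block $j$, which is computable from $S\upharpoonright u/2$. Let $G_j=O(u)$ be the least nonnegative integer with $\varphi(w)\le2^{G_j}$. Consider the strings $z\in\{0,1\}^{m_1}$ having a prefix $z'$ with
$$\varphi(wz')>2^{G_j+\lceil\epsilon u\rceil}.$$
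They form a test set. By the martingale maximal inequality, its density is at most $2^{-\lceil\epsilon u\rceil}$, so it omits $s_1$ for large $j$.

A martingale at most doubles on each bit. The capital throughout block $j$ is therefore at most $2^{G_j+\lceil\epsilon u\rceil+\sqrt u}$. Summing over the blocks, whose lengths are at least $\delta2^j/32$, gives
$$\varphi(F(S)\upharpoonright n)\le2^{O(\epsilon n/\delta)+o(n)}.$$
Since $\epsilon$ is arbitrary, $\dim_\Delta(F(S))=1$. □

## 6 Dimension Characterizations

Corollary 3.2 and Theorem 4.1 together determine the dimension that is guaranteed to be available by truth-table reductions.

**Theorem 6.1.** *For all rationals $0<d\le D\le1$,*
$$\min_{\substack{\dim(S)=d\\ \mathrm{Dim}(S)=D}}\ \sup_{P\le_{\rm tt}S}\dim(P)=\max\left\{d,\ \frac d{d+4(1-d/D)}\right\}.$$

The same function answers a question in which computability plays no part. Máthé [17] showed, in Euclidean spaces, that every Borel map fails to raise the relative Hausdorff dimension of some subset of any prescribed dimension. The next theorem determines, for continuous maps of $\mathbf C$, how a bound on packing dimension changes this picture.

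**Theorem 6.2.** *Let $0<d\le D\le1$ be rational, and let $\mathcal E$ be the family of all $E\subseteq\mathbf C$ with $\dim_{\rm H}(E)\ge d$ and $\dim_{\rm P}(E)\le D$. Then*
$$\max_{F:\mathbf C\to\mathbf C\text{ continuous}}\ \inf_{E\in\mathcal E}\dim_{\rm H}(F(E))=\tau(d,D).$$
*The maximum is attained by a computable Hölder map.*

*Proof.* Put $\theta=1-d/D$. If $4\theta\ge1-d$, the identity attains $\tau(d,D)$. Otherwise take $F$ from Theorem 3.1. It is Hölder because its use is linear.

Given $E\in\mathcal E$, let $A$ be the join of the oracles that Theorem 2.3 provides for $\dim_{\rm P}(E)$ and $\dim_{\rm H}(F(E))$. There are points $S\in E$ with $\dim^A(S)>d-\epsilon'$ for every $\epsilon'>0$, and all of them have $\mathrm{Dim}^A(S)\le D$. For each small $\epsilon>0$, some $S\in E$ therefore meets the hypotheses of Theorem 3.1. Letting $\epsilon\to0$ gives $\dim_{\rm H}(F(E))\ge\tau(d,D)$.

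For the converse we may assume $d<D$. Given a continuous $F$, run the construction of Theorem 4.1 with $F$ at every stage, and let $E$ be the set of paths. Relative to an oracle for $F$, the upper bounds in that proof hold for every path. Theorem 2.3 gives $\dim_{\rm P}(E)\le D$ and $\dim_{\rm H}(F(E))\le\tau(d,D)$. Relative to any oracle, the lower bound holds for $\nu$-almost every path, so $\dim_{\rm H}(E)\ge d$. □

In particular, a single Hölder map sends every set with $\dim_{\rm H}(E)=\dim_{\rm P}(E)=d$ to a set of Hausdorff dimension 1. Unlike in Marstrand's projection theorem [16], the map is fixed before the set is chosen.

Two questions remain open. We attain $\tau(d,D)$ in polynomial time only when $d=D$ or $\tau(d,D)=d$. A polynomial-time construction of the functions in Lemma 3.3 would attain it in all cases. We also do not know whether Theorem 5.1 holds for polynomial-time dimension, since its proof searches through exponentially many strings.
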